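\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short range fractional scattering from one tail estimate]{Short range scattering for fractional Schr\"odinger operators from one tail estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35J10, 81U05}
\keywords{fractional Schr\"odinger operator, short range potential, asymptotic completeness, decay of eigenfunctions}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^{s/2}+V$, where $s>0$ and $V$ is of short range in the sense of Agmon and H\"ormander. Zhang, Huang and Zheng proved that the wave operators $W_\pm$ exist and are asymptotically complete, that the non-zero eigenvalues are discrete and of finite multiplicity, and that the associated eigenfunctions decay polynomially. We give a short self-contained proof of these results under the same hypothesis. Apart from the existence of $W_\pm$, they are all read off from a single estimate for the spatial tails, at large times, of states orthogonal to the range of $W_+$. The proof needs neither the limiting absorption principle nor the compactness lemmas of the Enss method.
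\end{abstract}

\maketitle

\section{Introduction}

Fix $s>0$ and $n\geq1$. The operator $H_0=(-\Delta)^{s/2}$ in $L^2(\mathbb{R}^n)$ is the Fourier multiplier with symbol $p(\xi)=|\xi|^s$ and domain $H^s$. Its spectrum is purely absolutely continuous. We are concerned with $H=H_0+V$ for the class of potentials introduced by Zhang--Huang--Zheng \cite{ZHZ}. To describe it, put $R_0=0$, and for $j\geq1$ put $R_j=2^{j-1}$ and $X_j=\{x;~R_{j-1}<|x|<R_j\}$. The spaces $B$ and $B^*$ consist of the $L^2_{\mathrm{loc}}$ functions with finite norms
\[
\|f\|_B=\sum_{j\geq1}R_j^{\frac12}\|f\|_{L^2(X_j)},\qquad
\|f\|_{B^*}=\sup_{j\geq1}R_j^{-\frac12}\|f\|_{L^2(X_j)}.
\]
With $J_\sigma=(1-\Delta)^{\sigma/2}$, let $B_s^*=\{u\in\mathscr{S}';~J_su\in B^*\}$, normed by $\|J_su\|_{B^*}$.

\begin{definition}\label{def}
A real-valued $V\in L^2_{\mathrm{loc}}(\mathbb{R}^n)$ is a short range potential if multiplication by $V$ is a compact operator from $B_s^*$ to $B$.
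\end{definition}

Throughout, $V$ is such a potential. Since $B\hookrightarrow L^2\hookrightarrow B^*$, it is compact from $H^s$ to $L^2$. Hence $H$ is self-adjoint on $H^s$, and
\begin{equation}\label{graph}
\|Vu\|_{L^2}\leq C\|J_su\|_{L^2}\leq C'\left(\|Hu\|_{L^2}+\|u\|_{L^2}\right),\quad u\in H^s.
\end{equation}
We shall prove the following three theorems, which are the main results of \cite{ZHZ}.

\begin{theorem}\label{thmA}
The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist on $L^2$. They are isometries, and $e^{itH}W_\pm=W_\pm e^{itH_0}$ for $t\in\mathbb{R}$.
\end{theorem}

Write $\mathscr{H}_{\mathrm{ac}}$, $\mathscr{H}_{\mathrm{sing}}$ and $\mathscr{H}_{\mathrm{pp}}$ for the absolutely continuous, singular continuous and pure point subspaces of $H$.

\begin{theorem}\label{thmB}
We have $\mathrm{Ran}\,W_+=\mathrm{Ran}\,W_-=\mathscr{H}_{\mathrm{ac}}$ and $\mathscr{H}_{\mathrm{sing}}=\{0\}$. In particular, $S=W_+^*W_-$ is unitary.
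\end{theorem}

\begin{theorem}\label{thmC}
The non-zero eigenvalues of $H$ have finite multiplicity and do not accumulate in $\mathbb{R}\setminus\{0\}$. If $u$ is an eigenfunction with non-zero eigenvalue, then
\begin{equation}\label{decay}
\|\langle\cdot\rangle^{s-\epsilon}J_{s'}u\|_{L^2}<\infty,\quad\epsilon>0,~s'\leq s,
\end{equation}
where $\langle x\rangle=(1+|x|^2)^{1/2}$.
\end{theorem}

The proof in \cite{ZHZ} extends the stationary theory of Agmon \cite{A}, Agmon--H\"ormander \cite{AH} and H\"ormander \cite[Chapter XIV]{Hor2}. It constructs the boundary values of the free resolvent, proves weighted estimates for them, applies Fredholm theory, and builds distorted Fourier transforms. Other stationary and semigroup approaches to fractional operators can be found in Giere \cite{G}, in Ishida--Merz \cite{IM} and in the references there.

The main alternative is the time-dependent method of Enss \cite{E}, which was streamlined by Mourre \cite{M} and Davies \cite{D}, and extended to general kinetic energies by Simon \cite{Si}. It has been applied to pointwise decaying potentials by Kitada \cite{K} for $s\geq1$ and by Wei \cite{W} for $s=1$. Lemma \ref{lmV} below shows that short range potentials satisfy the Enss condition, so Theorem \ref{thmB} and the first sentence of Theorem \ref{thmC} are also within reach of that method. In the shortest versions known to us, one proves that $\varphi(H)-\varphi(H_0)$ is compact for $\varphi\in C_c^\infty(\mathbb{R})$, and that $W_\pm-1$ are compact on outgoing and incoming states of localized energy. One then gives an argument for the singular spectrum and another for the range of $W_\pm$. No rate of decay comes out, so \eqref{decay} would still need an estimate of its own.

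Our observation is that this last estimate, suitably formulated, makes all those steps unnecessary. Let $E$ be the spectral measure of $H$, and let $\mathscr{K}=(\mathrm{Ran}\,W_+)^\perp$. We show that every $\lambda\neq0$ has a neighborhood $I$ such that
\begin{equation}\label{key}
\limsup_{\tau\to+\infty}\|J_se^{-i\tau H}u\|_{L^2(|x|>R)}\leq CR^{-s}\|u\|_{L^2},\quad u\in E(I)\mathscr{K},~R>0.
\end{equation}
For an eigenfunction, \eqref{key} gives \eqref{decay}. In general it confines the evolution of $E(I)\mathscr{K}$ essentially to a fixed ball, so $\dim E(I)\mathscr{K}<\infty$ by Rellich's theorem. This one fact contains the completeness of $W_+$, the absence of singular continuous spectrum, and the discreteness and finite multiplicity of the eigenvalues.

A general element of $E(I)\mathscr{K}$ differs from an eigenfunction in two ways, and both cost almost nothing. First, it might carry a free incoming wave, but that wave disappears as $\tau\to+\infty$. Second, $(H-\lambda)u$ need not vanish, but it is a small multiple of another element of $E(I)\mathscr{K}$, so it is absorbed once we take the supremum over the unit ball of that space.

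Several ingredients are borrowed. The splitting into outgoing and incoming parts and the non-stationary phase estimate come from \cite{E,Si}, and the use of $W_-$ to discard the incoming part follows \cite{D}. Localizing the non-radiating part of a solution by forward and backward Duhamel formulas is an idea of Tao \cite{T} for nonlinear equations; see also Stewart--Soffer \cite{SS}. Absorbing the tail of $V$ is how eigenfunction decay is obtained in \cite{Hor2,ZHZ}. Lemma \ref{lmV} is a form of the necessity part of \cite[Theorem 2.3]{ZHZ}, with a shorter proof based on positivity. What is new, to our knowledge, is the estimate \eqref{key} on all of $E(I)\mathscr{K}$ and the deduction of Theorems \ref{thmB} and \ref{thmC} from it. No result of the works just cited is used in the proofs.

The paper is arranged as follows. Section \ref{sec2} shows how $V$ and certain Fourier multipliers act on tails. Section \ref{sec3} treats the free evolution and proves Theorem \ref{thmA}. The estimate \eqref{key} is established in Section \ref{sec4}, and Theorems \ref{thmB} and \ref{thmC} are deduced in Sections \ref{sec5} and \ref{sec6}.

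From now on $\|\cdot\|$ is the norm of $L^2(\mathbb{R}^n)$, and
\[
\|f\|_{>r}=\|f\|_{L^2(|x|>r)},\qquad u_t=e^{-itH}u.
\]
We write $\mathscr{F}f(\xi)=\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $b(D)f=\mathscr{F}^{-1}(b\hat f)$. The positive constants $c$ and $C$ may change from line to line.

\section{Tails of Potentials and Fourier Multipliers}\label{sec2}

This section contains two estimates of the same shape: the tail of the output is controlled by the tail of the input, up to a decaying error. Recall that $J_{-s}f=G*f$, where the Bessel kernel $G$ is positive and integrable, and $G(x)\leq Ce^{-c|x|}$ for $|x|\geq\frac12$ (see \cite[Chapter V, \S3]{St}). Note also that $\langle\cdot\rangle^{-n}\in H^s$, and hence
\begin{equation}\label{VL2}
\langle\cdot\rangle^{-n}V\in L^2.
\end{equation}

\begin{lemma}\label{lmV}
There is a non-increasing integrable function $m\geq0$ on $(0,\infty)$ such that
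\begin{equation}\label{Vtail}
\|Vu\|_{>r}\leq m(r)\|J_su\|_{>r/4}+Cr^{-s-1}\|J_su\|,\quad u\in H^s,~r\geq1.
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq2$, let $Y_j=\{y;~R_j/4<|y|<2R_j\}$, and let $m_j<\infty$ be the norm of $f\mapsto V(G*f)$ from $L^2(Y_j)$ to $L^2(X_j)$. Since $|G*f|\leq G*|f|$, there is a unit vector $f_j\geq0$ in $L^2(Y_j)$ with $\|V(G*f_j)\|_{L^2(X_j)}\geq m_j/2$. Let $F=\sum_{j=2}^MR_j^{1/2}f_j$. Then $\|F\|_{B^*}\leq4$, because $Y_j$ meets $X_k$ only if $|j-k|\leq1$. By positivity, $G*F\geq R_j^{1/2}G*f_j\geq0$ for $2\leq j\leq M$, so
\[
\frac12\sum_{j=2}^MR_jm_j\leq\|V(G*F)\|_B\leq4\|V\|_{B_s^*\to B}
\]
for every $M$. Thus the non-increasing function $m(r)=\sum_{j\geq2,\,R_j>r}m_j$ has the finite integral $\sum_{j\geq2}R_jm_j$.

Now let $f=J_su$. If $x\in X_j$, $j\geq2$ and $y\notin Y_j$, then $|x-y|\geq|x|/2\geq\frac12$. The Cauchy--Schwarz inequality therefore gives
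\[
|u(x)|\leq|G*(\mathbf{1}_{Y_j}f)(x)|+Ce^{-c|x|}\|f\|,\quad x\in X_j.
\]
Up to a null set, $\{|x|>r\}$ is covered by the $X_j$ with $R_j>r$, and for these $j$ we have $j\geq2$ and $Y_j\subset\{|y|>r/4\}$. Hence
\[
\|Vu\|_{>r}\leq m(r)\|f\|_{>r/4}+C\|e^{-c|\cdot|}V\|_{>r}\|f\|,
\]
and \eqref{Vtail} follows from \eqref{VL2}.
\end{proof}

The singularity of $|\xi|^s$ at the origin enters only through the next lemma, which is the source of the exponent $s$ in \eqref{key}.

\begin{lemma}\label{lmb}
Let $b\in C^\infty(\mathbb{R}^n\setminus\{0\})$ satisfy $\partial^\alpha b(\xi)=O(|\xi|^{-|\alpha|})$ at infinity for all $\alpha$. Suppose that $b(\xi)=\beta(\xi,|\xi|^s)$ for small $\xi$, with $\beta$ smooth near the origin of $\mathbb{R}^{n+1}$. Then
\begin{equation}\label{btail}
\|b(D)f\|_{>r}\leq C\|f\|_{>r/2}+Cr^{-s}\|f\|,\quad f\in L^2,~r\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty$ equal to $\beta(\xi,0)$ near $0$. For small $\xi$, the difference $b-\zeta$ is $|\xi|^s$ times a smooth function of $(\xi,|\xi|^s)$. Thus $|\partial^\alpha(b-\zeta)|\leq C_\alpha|\xi|^{s-|\alpha|}$ for all $\xi\neq0$. Write $b-\zeta=\sum_{l\in\mathbb{Z}}q_l$ by a dyadic partition of unity, with $|\xi|\approx2^l$ on $\operatorname{supp}q_l$. Integration by parts gives
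\[
|\mathscr{F}^{-1}q_l(x)|\leq C_N2^{l(n+s)}(1+2^l|x|)^{-N}.
\]
Summing with $N>n+s$, we see that away from $0$ the kernel $\mathscr{F}^{-1}b$ is a function bounded by $C|x|^{-n-s}$. Now split $f$ at $|y|=r/2$. The outer part contributes at most $\|b\|_{L^\infty}\|f\|_{>r/2}$ to the left side of \eqref{btail}. By Young's inequality, the inner part contributes at most $\|\mathscr{F}^{-1}b\|_{L^1(|x|>r/2)}\|f\|\leq Cr^{-s}\|f\|$.
\end{proof}

\section{Free Propagation and Existence of Wave Operators}\label{sec3}

We call $a\in C_c^\infty(\mathbb{R}^n)$ \emph{directed} if $\operatorname{supp}a\subset\{\xi;~\omega\cdot\xi>0\}$ for some unit vector $\omega$. We then denote by $P_\pm$ the multiplication by the characteristic function of $\{x;~\pm\omega\cdot x>0\}$, so that $P_++P_-=1$. By a partition of unity subordinate to the half-spaces $\{\pm\xi_l>0\}$, every function in $C_c^\infty(\mathbb{R}^n\setminus\{0\})$ is a sum of $2n$ directed ones.

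\begin{lemma}\label{lmfree}
Let $a$ be directed, and let $k_t=\mathscr{F}^{-1}(e^{itp}a)$ be the convolution kernel of $e^{itH_0}a(D)$. For every sufficiently small $\delta>0$ and every $N$,
\begin{equation}\label{kernel}
|k_t(x-y)|\leq C_N(|x|+|t|)^{-N}\quad\text{if}\quad t\,\omega\cdot x\geq0,~|y|\leq\delta(|x|+|t|).
\end{equation}
Moreover, if $R,t\geq0$ and $R+t\geq1$, then
\begin{equation}\label{prop}
\|P_\pm e^{\pm itH_0}a(D)f\|_{>R}\leq C\|f\|_{>\delta(R+t)}+C(R+t)^{-s-1}\|f\|,\quad f\in L^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla p=s|\xi|^{s-2}\xi$, we have $\omega\cdot\nabla p\geq c$ and $|\nabla p|\leq C$ on $\operatorname{supp}a$. If $t\,\omega\cdot x\geq0$, the vector $z=x+t\nabla p(\xi)$ therefore satisfies
\[
|z|\geq|\omega\cdot z|\geq c|t|,\qquad|x|\leq|z|+C|t|.
\]
Hence $|z|\geq2\delta(|x|+|t|)$ for small $\delta$. Under the conditions in \eqref{kernel}, the phase $\xi\mapsto((x-y)\cdot\xi+tp(\xi))/(|x|+|t|)$ thus has gradient of length at least $\delta$ on $\operatorname{supp}a$, and uniformly bounded derivatives there. Repeated integration by parts proves \eqref{kernel}.

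For \eqref{prop}, split $f$ at $|y|=\delta(R+t)$. The outer part gives the first term, since $a$ is bounded. On the inner part we use \eqref{kernel}, by which the squared Hilbert--Schmidt norm of the relevant operator is at most
\[
C_N(R+t)^n\int_{|x|>R}(|x|+t)^{-2N}dx\leq C(R+t)^{2n-2N}.
\]
It remains to take $N\geq n+s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We use Cook's method. Let $\hat u=a$ be directed, so that $e^{-itH_0}u=k_{-t}$. By \eqref{kernel} with $x=0$, this function is $O(|t|^{-N})$ on the ball of radius $\delta|t|$. Using \eqref{VL2} inside that ball and Lemma \ref{lmV} outside, we get
\[
\|Ve^{-itH_0}u\|\leq C_N|t|^{n-N}+\left(m(\delta|t|)+C|t|^{-s-1}\right)\|J_su\|,\quad|t|\geq1/\delta.
\]
For large $N$ the right side is integrable. The left side is the norm of $\frac{d}{dt}e^{itH}e^{-itH_0}u$, so $W_\pm u$ exist. Such $u$ span a dense subspace, and the operators $e^{itH}e^{-itH_0}$ are unitary. Hence $W_\pm$ exist on $L^2$ and are isometric. The intertwining relation follows by translating $t$ in the limit.
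\end{proof}

By Theorem \ref{thmA}, the closed subspaces $\mathrm{Ran}\,W_+$ and $\mathscr{K}=\ker W_+^*$ reduce $H$. On the first of them $H$ is unitarily equivalent to $H_0$, so $\mathrm{Ran}\,W_+\subset\mathscr{H}_{\mathrm{ac}}$, that is,
\begin{equation}\label{easy}
\mathscr{H}_{\mathrm{pp}}\oplus\mathscr{H}_{\mathrm{sing}}\subset\mathscr{K}.
\end{equation}

\section{The Tail Estimate}\label{sec4}

The aim of this section is Proposition \ref{main}, which contains \eqref{key}. Every $\limsup$ is taken as $\tau\to+\infty$. We begin with the contribution of a directed symbol.

\begin{lemma}\label{lmduh}
Let $a$ be directed, and let $\delta\leq\frac12$ be as in Lemma \ref{lmfree}. If $u\in\mathscr{K}\cap H^s$ and $R\geq1/\delta$, then
\[
\limsup\|a(D)u_\tau\|_{>R}\leq C\Big(\int_{\delta R}^\infty m(r)\,dr\Big)\limsup\|J_su_\tau\|_{>\delta R/4}+CR^{-s}(\|Hu\|+\|u\|).
\]
\end{lemma}

\begin{proof}
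We may assume $\|Hu\|+\|u\|=1$, so that $\|J_su_t\|$ and $\|Vu_t\|$ are bounded by a constant for all $t\in\mathbb{R}$, by \eqref{graph}. Duhamel's formula, forward and backward in time, reads
\[
u_\tau=e^{\pm iLH_0}e^{\mp iLH}u_\tau\pm i\int_0^Le^{\pm itH_0}Vu_{\tau\pm t}\,dt.
\]
As $L\to+\infty$, the first term converges weakly to $W_\pm^*u_\tau=e^{-i\tau H_0}W_\pm^*u$. We apply $P_\pm a(D)$ and use the weak lower semicontinuity of $\|\cdot\|_{>R}$ to obtain
\begin{equation}\label{duh}
\|P_\pm a(D)u_\tau\|_{>R}\leq\|P_\pm e^{-i\tau H_0}a(D)W_\pm^*u\|+\int_0^\infty\|P_\pm e^{\pm itH_0}a(D)Vu_{\tau\pm t}\|_{>R}\,dt.
\end{equation}
For the upper sign, the first term on the right is zero because $u\in\mathscr{K}$. For the lower sign, it tends to $0$ as $\tau\to+\infty$, by \eqref{prop} with $R=0$ and $t=\tau$. By \eqref{prop} and \eqref{Vtail}, the integrand in \eqref{duh} is at most
\[
Cm(\delta(R+t))\|J_su_{\tau\pm t}\|_{>\delta R/4}+C(R+t)^{-s-1}.
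\]
This has an integrable majorant independent of $\tau$, so Fatou's lemma allows us to take the $\limsup$ under the integral. For fixed $t$, the shift from $\tau$ to $\tau\pm t$ does not change the $\limsup$. Integrating in $t$ and adding the estimates for the two signs proves the lemma.
\end{proof}

\begin{proposition}\label{main}
Every $\lambda\in\mathbb{R}\setminus\{0\}$ lies in an open interval $I$ such that, for each $s'\leq s$,
\begin{equation}\label{mainest}
\limsup\|J_{s'}u_\tau\|_{>R}\leq C_{s'}R^{-s}\|u\|,\quad u\in E(I)\mathscr{K},~R>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $I=(\lambda-\eta,\lambda+\eta)$, where $\eta\in(0,1]$ will be chosen below. Until that choice, all constants are independent of $\eta$. Let $\mathscr{U}$ be the closed unit ball of $E(I)\mathscr{K}$. By the spectral theorem and \eqref{graph}, if $u\in\mathscr{U}$ then
\begin{equation}\label{ball}
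\|Hu\|+\|J_su_\tau\|+\|Vu_\tau\|\leq C,\qquad v:=\eta^{-1}(H-\lambda)u\in\mathscr{U}.
\end{equation}
We shall estimate the bounded non-increasing function
\[
T(R)=\sup_{u\in\mathscr{U}}\,\limsup\|J_su_\tau\|_{>R},\quad R>0.
\]

Take $\phi\in C_c^\infty(\mathbb{R}^n\setminus\{0\})$ equal to $1$ near $\{|\xi|^s=\lambda\}$, with $\phi=0$ if $\lambda<0$. Write $\langle\xi\rangle^s\phi=\sum_{l=1}^{2n}a_l$ with directed $a_l$, and fix $\delta\leq\frac12$ suitable for all of them. Since $\lambda\neq0$, Lemma \ref{lmb} applies to
\[
b_\sigma(\xi)=\langle\xi\rangle^\sigma\,\frac{1-\phi(\xi)}{|\xi|^s-\lambda},\quad\sigma\in\{0,s\}.
\]
For $u\in\mathscr{U}$ we have $(H_0-\lambda)u_\tau=\eta v_\tau-Vu_\tau$, and therefore
\begin{equation}\label{split}
J_su_\tau=\sum_{l=1}^{2n}a_l(D)u_\tau+\eta\,b_0(D)J_sv_\tau-b_s(D)Vu_\tau.
\end{equation}
Let $R\geq1/\delta$. The sum in \eqref{split} is controlled by Lemma \ref{lmduh}. For the other two terms, \eqref{ball}, \eqref{btail} and \eqref{Vtail} give
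\begin{align*}
\limsup\|b_0(D)J_sv_\tau\|_{>R}&\leq CT(R/2)+CR^{-s},\\
\limsup\|b_s(D)Vu_\tau\|_{>R}&\leq Cm(R/2)T(R/8)+CR^{-s}.
\end{align*}
Put $\theta=\delta/4\leq\frac18$. Taking the supremum over $u\in\mathscr{U}$, we arrive at
\begin{equation}\label{rec}
T(R)\leq C_0\Big(\eta+m(R/2)+\int_{\delta R}^\infty m(r)\,dr\Big)T(\theta R)+C_0R^{-s},\quad R\geq1/\delta.
\end{equation}

Now choose $\eta$ small and $R_*\geq1/\delta$ large, so that the coefficient of $T(\theta R)$ is at most $\theta^s/2$ for $R\geq R_*$. Then $g(R)=R^sT(R)$ is bounded on $(0,R_*]$ and satisfies
\[
g(R)\leq\tfrac12g(\theta R)+C_0,\quad R\geq R_*.
\]
By induction over the intervals $(0,\theta^{-k}R_*]$, we get $g\leq\max\{2C_0,\sup_{(0,R_*]}g\}$ everywhere. This proves \eqref{mainest} for $s'=s$. For $s'<s$, apply Lemma \ref{lmb} with $b=\langle\xi\rangle^{s'-s}$ when $R\geq1$, and use \eqref{ball} when $R<1$.
\end{proof}

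\begin{corollary}\label{finite}
If $I$ is as in Proposition \ref{main}, then $\dim E(I)\mathscr{K}<\infty$.
\end{corollary}

\begin{proof}
By \eqref{mainest} with $s'=0$, we can fix $R$ such that $\limsup\|u_\tau\|_{>R}<\frac12$ for all $u\in\mathscr{U}$. Let $u^1,\dots,u^d$ be orthonormal in $E(I)\mathscr{K}$, and take $\tau$ so large that $\|u^k_\tau\|_{>R}\leq\frac12$ for every $k$. The $u^k_\tau$ are again orthonormal, so
\[
\|u^k_\tau-u^l_\tau\|^2_{L^2(|x|<R)}\geq2-1=1,\quad k\neq l.
\]
By \eqref{ball} they lie in a fixed bounded subset of $H^s$, whose restriction to $\{|x|<R\}$ is totally bounded in $L^2$ by Rellich's theorem. This gives an upper bound for $d$.
\end{proof}

\section{Asymptotic Completeness of $W_\pm$}\label{sec5}

It remains to reverse the inclusion \eqref{easy}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Each space $E(I)\mathscr{K}$ in Corollary \ref{finite} is finite dimensional and reduces $H$, so it is spanned by eigenfunctions. Countably many such intervals $I$ cover $\mathbb{R}\setminus\{0\}$, and $E(\{0\})\mathscr{K}\subset\ker H$. Therefore $\mathscr{K}\subset\mathscr{H}_{\mathrm{pp}}$. Together with \eqref{easy}, this yields
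\[
\mathscr{H}_{\mathrm{sing}}=\{0\},\qquad\mathrm{Ran}\,W_+=\mathscr{H}_{\mathrm{pp}}^\perp=\mathscr{H}_{\mathrm{ac}}.
\]
Complex conjugation commutes with $H_0$ and $H$. It therefore preserves $\mathscr{H}_{\mathrm{pp}}^\perp$, and $W_-u=\overline{W_+\bar u}$. Hence $\mathrm{Ran}\,W_-=\mathscr{H}_{\mathrm{ac}}$ as well. Finally, $S$ is unitary because $W_\pm$ are isometries with the same range.
\end{proof}

\section{Discreteness of Eigenvalues and Decay of Eigenfunctions}\label{sec6}

The last theorem is the special case of Section \ref{sec4} in which $u$ is an eigenfunction.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\lambda\neq0$, and let $I$ be given by Proposition \ref{main}. By \eqref{easy}, every eigenfunction with eigenvalue in $I$ belongs to $E(I)\mathscr{K}$. By Corollary \ref{finite}, $I$ thus contains only finitely many eigenvalues, counted with multiplicity. This proves the first assertion.

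If $Hu=\lambda u$, then $u_\tau=e^{-i\tau\lambda}u$, and \eqref{mainest} becomes
\[
\|J_{s'}u\|_{>R}\leq C_{s'}R^{-s}\|u\|,\quad R>0,~s'\leq s.
\]
Hence $\|\langle\cdot\rangle^{s-\epsilon}J_{s'}u\|_{L^2(X_j)}\leq CR_j^{-\epsilon}\|u\|$ for $j\geq2$. Since also $J_{s'}u\in L^2$, summation over $j$ gives \eqref{decay}.
\end{proof}

\begin{remark}
The compactness in Definition \ref{def} was used only to make $H$ self-adjoint on $H^s$, which in turn implies \eqref{graph} by the open mapping theorem. So all three theorems hold whenever a real-valued $V$ is bounded from $B_s^*$ to $B$ and $H_0+V$ is self-adjoint on $H^s$. For Theorem \ref{thmA} this was noted in \cite[Remark 3.1]{ZHZ}.
\end{remark}

\end{document}
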